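# Izumi and properness estimates for klt singularities, with optimal dependence on the local volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi Li proved a properness estimate and an Izumi estimate for valuations on a klt singularity, with constants depending on the singularity in an unspecified way. We show that the Izumi constant is at most an explicit dimensional constant divided by the local volume. This dependence is optimal. We deduce bounds of optimal order for the multiplicity and the embedding dimension. We also prove the properness estimate with a sharp constant. The main new ingredient is an analogue of Noether's degree bound for arbitrary graded klt rings.

## 1. Introduction

We work over $\mathbb C$. Let $x\in(X,\Delta)$ be a klt singularity of dimension $n\ge2$, where $\Delta\geq 0$ is a $\mathbb Q$-divisor. Let $(\mathcal O,\mathfrak m)$ be its local ring and $A=A_{X,\Delta}$ the log discrepancy. Let $\mathrm{Val}^*$ be the set of real valuations centered at $x$ with $A(v)<\infty$. Put

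$$\operatorname{ord}(f)=\max\{k:f\in\mathfrak m^k\},\qquad \mathfrak a_\lambda(v)=\{f\in\mathcal O:v(f)\ge\lambda\},$$

$$\operatorname{vol}(v)=\lim_{\lambda\to\infty}\frac{\ell(\mathcal O/\mathfrak a_\lambda(v))}{\lambda^n/n!},\qquad \widehat{\operatorname{vol}}(v)=A(v)^n\operatorname{vol}(v).$$

The local volume is the infimum of $\widehat{\operatorname{vol}}$ on $\mathrm{Val}^*$. We normalize it as

$$\Theta=n^{-n}\inf_{v}\widehat{\operatorname{vol}}(v)\in(0,1].$$

For example, $\Theta=1/|G|$ for $\mathbb C^n/G$ when the finite group $G$ acts freely in codimension one.

### 1.1. Previous results

For $\Delta=0$, Li [Li, Theorems 1.1–1.3] proved the properness estimate

$$\widehat{\operatorname{vol}}(v)\ge K\,\frac{A(v)}{v(\mathfrak m)}.\tag{P}$$

He deduced it from the Izumi estimate

$$v(f)\le c_1A(v)\operatorname{ord}(f)\tag{I}$$

and the volume estimate

$$\operatorname{vol}(v)\ge 2^{-n}\,\frac{\operatorname{mult}(\mathfrak m)}{s(v)^{n-1}\,v(\mathfrak m)},\qquad s(v)=\sup_{0\ne f\in\mathfrak m}\frac{v(f)}{\operatorname{ord}(f)}.\tag{V}$$

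His constants $K$ and $c_1$ come from a resolution of the singularity. The best later results that I know of are the following.

* Blum and Liu [BL] made the constants uniform in a fixed family of klt pairs.
* Zhuang [Zh, Lemma 3.4] proved an inequality that gives (P) with $K=c(n)\Theta$. It also gives a version of (I) with a dimensional constant, but with $\operatorname{ord}$ replaced by the normalized minimizer of $\widehat{\operatorname{vol}}$. It does not bound $c_1$.
* Xu and Zhuang [XZ3] proved that K-semistable log Fano cones are bounded if $\Theta\ge\varepsilon$ and the coefficients lie in a fixed finite set. See also [HLQ] for more general coefficients. This bounds the multiplicity and the embedding dimension [XZ3, Theorem 1.3], and it can be used to bound $c_1$. The bounds are not explicit and give no rate as $\varepsilon\to0$.
* Luo and Polstra [LP] give Izumi-type inequalities in terms of a different invariant, the $F$-signature. Their lower bound for it in terms of the local volume concerns standard graded rings and involves the embedding dimension.

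### 1.2. New results

Set $C_n=n^4\,2^{n+1}$. The following is the main theorem.

**Theorem A (Izumi estimate).** *For all $v\in\mathrm{Val}^*$ and $0\neq f\in\mathfrak m$,*

$$v(f)\le\frac{C_n}{\Theta}\,A(v)\operatorname{ord}(f).$$

*Equivalently, $\operatorname{lct}(f)\ge\Theta/(C_n\operatorname{ord}f)$. Moreover,*

$$\operatorname{mult}(\mathfrak m)\le C_n^n\,\Theta^{1-n},\qquad \dim\mathfrak m/\mathfrak m^2\le C_n^n\,\Theta^{1-n}+n-1.$$

There is no condition on the coefficients of $\Delta$. Each exponent of $\Theta$ is optimal in every dimension (§9). I do not claim that $C_n$ is optimal.

**Theorem B (sharp properness).** *Let $v\in\mathrm{Val}^*$.*

1. *Let $0\ne f\in\mathfrak m$ and $\alpha=\operatorname{lct}(f)\,v(f)/A(v)$. If $\alpha\le1/n$, then*
$$\widehat{\operatorname{vol}}(v)\ge\frac{(n-1)^{n-1}\,\Theta}{\alpha(1-\alpha)^{n-1}}.$$
*In particular, $\alpha\ge1/n$ if $v$ minimizes $\widehat{\operatorname{vol}}$.*
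2. *Estimate (P) holds with*
$$K=\frac{(n-1)^{n-1}\,\Theta}{\min\{1,\operatorname{lct}(\mathfrak m)\}}.$$
3. *Estimate (V) holds without the factor $2^{-n}$.*

All three parts are sharp. For every singularity, the constant in (2) is within a factor $en$ of the best possible one (§9).

Theorem A rests on a result about graded rings. A **graded klt cone** is a klt pair $(X,\Delta)$ of dimension $n\geq 2$ with the following structure:

* $X=\operatorname{Spec}R$, where $R=\bigoplus_{m\ge0}R_m$ and $R_0=\mathbb C$;
* $\Delta$ is invariant under $T=\mathbb C^*$, which acts by $f(t\cdot p)=t^mf(p)$ for $f\in R_m$.

The action need not be faithful. Let $o$ be the vertex and $R_+$ its ideal. Let $\mathrm{wt}$ be the valuation that assigns to a function the lowest degree of a nonzero homogeneous component. The invariant $\Theta$ is taken at $o$.

**Theorem C (Noether bound).** *For a graded klt cone, let $N$ be the largest order of the stabilizer in $T$ of a point of $X\setminus\{o\}$. Then:*

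1. *$R$ is generated as a $\mathbb C$-algebra in degrees at most $n^32^{n+1}N$;*
2. *$N\le A(\mathrm{wt})/\Theta$.*

The point of (1) is that it involves the maximum of the stabilizer orders. Effective base point freeness on $\operatorname{Proj}R$ [Ko1] requires a Cartier polarization, and so involves their least common multiple.

### 1.3. Method and credit

Theorem B uses the interpolation of ideals from [XZ1] and [Zh]. What is added there is an estimate without loss, together with the extremal examples. Theorem C(2) is close to a bound of Han for Cartier indices of Kollár components [Ha, §3.2].

The substantially new step is Theorem C(1). Let $M$ be the least integer such that $R_1,\dots,R_M$ have only $o$ as a common zero. We cut modules into pieces by the Kawamata–Shokurov tie-breaking method. The Hilbert series of a piece has no poles near $t=1$, at scale $1/N$, except $t=1$ itself. Vanishing theorems bound this series on both sides of the unit circle. The maximum principle then gives a nonvanishing theorem that depends only logarithmically on $M$. This leads to an inequality of the form $M/N\le c(n)\log(cM/N)$, which bounds $M/N$.

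The auxiliary factor used with the maximum principle is Carleman's, familiar from Newman's proof of the prime number theorem.

## 2. Quoted results

**(F1) Minimizers.** On a klt singularity of dimension $k\geq 1$, the function $\widehat{\operatorname{vol}}$ has a minimizer [Bl]. It is quasi-monomial [Xu]. It is unique up to scaling and invariant under any finite group acting on the singularity [XZ1, Theorem 1.1, Corollary 1.2]. The minimum is at most $k^k$ [LiuX, Theorem 1.6].

**(F2) Interpolation.** For $v,w\in\mathrm{Val}^*$, let $\mathfrak c_m=\sum_{i=0}^m\mathfrak a_i(v)\cap\mathfrak a_{m-i}(w)$. By [XZ1, Theorem 3.11],

$$\operatorname{lct}(\mathfrak c_\bullet)\le \operatorname{lct}(\mathfrak a_\bullet(v))+\operatorname{lct}(\mathfrak a_\bullet(w))\le A(v)+A(w).$$

By [Liu, Theorem 27], $n^n\Theta\le\operatorname{lct}(\mathfrak c_\bullet)^n\operatorname{mult}(\mathfrak c_\bullet)$. Hence

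$$n^n\Theta\le (A(v)+A(w))^n\lim_{m\to\infty}\frac{\ell(\mathcal O/\mathfrak c_m)}{m^n/n!}.$$

**(F3) Stable degeneration** ([XZ2], [LX]; see [XZ3, (1.1)]). Let $v_*$ be a minimizer. Its value group $\Lambda\subset\mathbb R$ is free of finite rank. The $\Lambda$-graded ring

$$\operatorname{gr}_{v_*}\mathcal O=\bigoplus_\lambda\mathfrak a_\lambda(v_*)/\mathfrak a_{>\lambda}(v_*)$$

is finitely generated. Its spectrum $X_0$ carries a torus-invariant $\mathbb Q$-divisor $\Delta_0$ such that $(X_0,\Delta_0)$ is klt and has the same $\Theta$ at its vertex.

A *Reeb vector* is an $\eta\in\operatorname{Hom}(\Lambda,\mathbb R)$ that is positive on all nonzero weights of this ring. Reeb vectors form an open cone. Each defines a valuation $\mathrm{wt}_\eta$, and $A_{X_0,\Delta_0}(\mathrm{wt}_\eta)$ is linear in $\eta$. For the inclusion $\xi:\Lambda\to\mathbb R$, it equals $A(v_*)$.

**(F4) Equivariant resolution** [Ko2, Chapter 3]. Log resolutions of $T$-invariant data can be obtained by blowing up invariant centers. In particular, we may assume there is an effective invariant divisor $E$ with $-E$ relatively ample, which has simple normal crossings (snc) together with the other divisors under consideration.

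**(F5) Vanishing** [KMM, Theorem 1-2-3]. Let $Y$ be smooth and projective over an affine variety. Let $B$ be a $\mathbb Q$-divisor with snc support and coefficients in $[0,1)$. If $L$ is a line bundle and $L-K_Y-B$ is relatively ample, then $H^1(Y,L)=0$.

We also use the following standard facts.

* The function $A$ is lower semicontinuous [BFFU].
* $\operatorname{lct}(f)=\inf_{w\in\mathrm{Val}^*}A(w)/w(f)$.
* $s(v)<\infty$ for $v\in\mathrm{Val}^*$. This is the qualitative Izumi estimate [Li], [BL].

## 3. Proof of Theorem B

**Lemma 3.1.** *Let $v\in\mathrm{Val}^*$, $0\ne f\in\mathfrak m$, $a=v(f)$ and $b>0$. Put $\mathfrak b_\lambda=\sum_{j\ge0}f^j\,\mathfrak a_{\lambda-jb}(v)$. Then*

$$\limsup_{\lambda\to\infty}\frac{\ell(\mathcal O/\mathfrak b_\lambda)}{\lambda^n/n!}\le\frac ab\operatorname{vol}(v).$$

*Proof.* Write $\mathfrak a_\mu=\mathfrak a_\mu(v)$ and $L(\mu)=\ell(\mathcal O/\mathfrak a_\mu)$. Since $(\mathfrak a_\mu:f)=\mathfrak a_{\mu-a}$, we have

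$$g(\mu):=\ell\big(\mathcal O/(\mathfrak a_\mu+(f))\big)=L(\mu)-L(\mu-a).$$

The function $g$ is nondecreasing and vanishes for $\mu\le0$.

The module $((f^j)+\mathfrak b_\lambda)/((f^{j+1})+\mathfrak b_\lambda)$ is cyclic and is killed by $f$ and by $\mathfrak a_{\lambda-jb}$. Also $f^j\in\mathfrak b_\lambda$ for large $j$. Therefore

$$\ell(\mathcal O/\mathfrak b_\lambda)\le\sum_{j\ge0}g(\lambda-jb)\le\frac1b\int_{-\infty}^{\lambda+b}g=\frac1b\int_{\lambda+b-a}^{\lambda+b}L\le\frac abL(\lambda+b).\qquad\square$$

*Proof of Theorem B.* (1) Let $w\in\mathrm{Val}^*$, and take $b=v(f)+w(f)$ in Lemma 3.1. Every nonzero $h\in f^j\mathfrak a_{m+1-jb}(v)$ satisfies $v(h)+w(h)\ge m+1$. Hence $h\in\mathfrak a_i(v)\cap\mathfrak a_{m-i}(w)$ for $i=\min\{m,\lfloor v(h)\rfloor\}$. Thus $\mathfrak b_{m+1}\subset\mathfrak c_m$, and (F2) gives

$$n^n\Theta\le(A(v)+A(w))^n\,\frac{v(f)}{v(f)+w(f)}\operatorname{vol}(v).$$

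Fix $\tau>0$, scale $w$ so that $A(w)=\tau A(v)$, and let $A(w)/w(f)$ tend to $\operatorname{lct}(f)$. Then $w(f)\to\tau v(f)/\alpha$, so

$$n^n\Theta\le\frac{\alpha(1+\tau)^n}{\alpha+\tau}\,\widehat{\operatorname{vol}}(v).$$

This also holds for $\tau=0$. Take $\tau=(1-n\alpha)/(n-1)$. Then

$$1+\tau=n(\alpha+\tau)=\frac{n(1-\alpha)}{n-1},$$

which gives the stated inequality. If $\alpha<1/n$, then $\alpha(1-\alpha)^{n-1}<(n-1)^{n-1}/n^n$. So $\widehat{\operatorname{vol}}(v)>n^n\Theta$, and $v$ is not a minimizer.

(2) In all cases $\alpha\,\widehat{\operatorname{vol}}(v)\ge(n-1)^{n-1}\Theta$. For $\alpha\le1/n$ this follows from (1). For $\alpha>1/n$ it follows from $\widehat{\operatorname{vol}}(v)\ge n^n\Theta$. Now choose $f\in\mathfrak m$ with $v(f)=v(\mathfrak m)$, and use $\operatorname{lct}(f)\le\min\{1,\operatorname{lct}(\mathfrak m)\}$.

(3) Take the same $f$, and put $b=s=s(v)$. By the definition of $s$, we have $\mathfrak a_{ks}(v)\subset\mathfrak m^k$ for all $k\ge0$. Hence $\mathfrak b_{ks}\subset\mathfrak m^k$. Lemma 3.1 gives

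$$\operatorname{mult}(\mathfrak m)\,s^{-n}\le v(\mathfrak m)\,s^{-1}\operatorname{vol}(v).\qquad\square$$

## 4. Stabilizers: proof of Theorem C(2)

Throughout §§4–7, $(X,\Delta)$ is a graded klt cone and $r=A(\mathrm{wt})$.

Choose $q\geq 1$ with $q\Delta$ integral and $q(K_X+\Delta)$ Cartier. A graded invertible $R$-module has a homogeneous free generator. So there is a homogeneous rational $q$-pluricanonical form $\omega$ with $\operatorname{div}\omega=-q\Delta$.

**Proposition 4.1.** *The form $\omega$ has degree $qr$, and $N\le r/\Theta$.*

*Proof.* Let $p\ne o$ have stabilizer $\mu_d$. Choose $g\in R_h$ with $h>0$ and $g(p)=1$. Then $d\mid h$. Let $S=\{g=1\}$ and consider

$$\nu:\mathbb A^1\times S\to X,\qquad(t,z)\mapsto t\cdot z.$$

The restriction of $\nu$ to $T\times S$ is the étale cover $t^h=g$ of $\{g\ne0\}$. Thus $S$ is normal, and $\Delta$ pulls back on $T\times S$ to $T\times\Delta_S$, with $(S,\Delta_S)$ klt. Replace $S$ by its component through $p$. The group $\mu_d$ acts on $(S,\Delta_S)$ and fixes $p$.

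*The degree of $\omega$.* Write $\deg\omega=qr'$. By homogeneity,

$$\nu^*\omega=t^{qr'}(dt/t)^{\otimes q}\otimes\omega_S,\qquad\operatorname{div}\omega_S=-q\Delta_S.$$

So the crepant pullback of $(X,\Delta)$ under the generically finite map $\nu$ is the sub-pair

$$\big(\mathbb A^1\times S,\ (1-r')\{t=0\}+\mathbb A^1\times\Delta_S\big).$$

A divisorial valuation over this sub-pair has the same log discrepancy as its restriction to $\mathbb C(X)$ [KM, proof of Proposition 5.20]. Since $\operatorname{ord}_t$ restricts to $\mathrm{wt}$, we get $r'=r$.

*A test valuation.* Let $w$ be the minimizer for $p\in(S,\Delta_S)$, scaled to have log discrepancy $(n-1)r$. By (F1), $w$ is quasi-monomial and $\mu_d$-invariant, and $\operatorname{vol}(w)\le r^{1-n}$.

The valuation $\sum t^mh_m\mapsto\min_m(m+w(h_m))$ on $\mathbb A^1\times S$ is quasi-monomial. Its log discrepancy for the above sub-pair is $r+(n-1)r=nr$. Its restriction to $R$ is

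$$u\Big(\sum f_m\Big)=\min_m\big(m+w(f_m|_S)\big),\qquad f_m\in R_m,$$

which is centered at $o$. Approximating the monomial weights by rational ones and using lower semicontinuity gives $A(u)\le nr$.

*Its volume.* The ideal $\mathfrak a_\lambda(u)\cap R$ is homogeneous. Restriction to $S$ embeds $R_m/(R_m\cap\mathfrak a_\lambda(u))$ into the eigenspace of $\mathcal O_{S,p}/\mathfrak a_{\lambda-m}(w)$ for the character $\zeta\mapsto\zeta^m$ of $\mu_d$.

For $jd\le m<(j+1)d$, this eigenspace is a quotient of the corresponding eigenspace of $\mathcal O_{S,p}/\mathfrak a_{\lambda-jd}(w)$. As $m$ runs through this range, each character occurs exactly once. Hence

$$\ell(\mathcal O_{X,o}/\mathfrak a_\lambda(u))\le\sum_{j\ge0}\ell\big(\mathcal O_{S,p}/\mathfrak a_{\lambda-jd}(w)\big)=\frac{\operatorname{vol}(w)}{d}\,\frac{\lambda^n}{n!}+o(\lambda^n).$$

Therefore $n^n\Theta\le\widehat{\operatorname{vol}}(u)\le(nr)^nr^{1-n}/d$, that is, $d\le r/\Theta$. $\square$

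## 5. Adjoint modules

Let $M$ be the least positive integer such that $o$ is the only common zero of $R_1,\dots,R_M$. The order of the stabilizer of $p$ divides the degree of every homogeneous function that is nonzero at $p$. Hence $M\ge N$.

Let $L$ be a linearized line bundle on a smooth $T$-variety $Y$. Its sections over invariant open sets are graded, compatibly with the grading of functions. For a fixed point $y$, let $\deg_yL$ be the degree of the one-dimensional graded space $L/\mathfrak m_yL$. This number is additive in $L$, so it extends to $\operatorname{Pic}^T(Y)\otimes\mathbb Q$. It is locally constant on the fixed locus, so it takes finitely many values.

We give $K_Y$ and all invariant divisors their natural linearizations. If $z_i$ are homogeneous local coordinates at $y$ of degrees $w_i$, then

$$\deg_yK_Y=\sum_i w_i,\qquad\deg_y\{z_i=0\}=-w_i.\tag{5.1}$$

**Definition 5.1.** Let $a\in\mathbb Z$. A graded $R$-module is *adjoint of level $a$ and dimension $\le k$* if it is isomorphic, preserving degrees, to $H^0(Y,L)$ for data as follows:

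* $Y$ is a smooth irreducible $T$-variety;
* $\varphi:Y\to X$ is an equivariant projective morphism with $\dim\varphi(Y)\le k$;
* $L$ is a linearized line bundle on $Y$;
* $B$ is an invariant $\mathbb Q$-divisor with snc support and coefficients in $[0,1)$;
* $P:=L-K_Y-B$ is $\varphi$-ample, and $\deg_yP<a+1$ at every fixed point $y$.

An adjoint module $W$ is finitely generated, and may be zero. Since $Y$ is integral,

$$\text{every }f\in R\text{ either kills }W\text{ or is a nonzerodivisor on }W.\tag{5.2}$$

**Lemma 5.2.** *The ideal $R_+$ is adjoint of level $0$ and dimension $\le n$.*

*Proof.* Choose $h$ such that $\mathfrak q=R_hR$ is $R_+$-primary, and let $c=\operatorname{lct}(\mathfrak q)$. Testing with $\mathrm{wt}$ gives $ch\le r$.

Take an equivariant log resolution $\varphi:Y\to X$ of $(X,\Delta,\mathfrak q)$, with $E$ as in (F4). Write

$$K_Y+\Delta_Y=\varphi^*(K_X+\Delta),\qquad\mathfrak q\,\mathcal O_Y=\mathcal O_Y(-G).$$

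For a small rational $\varepsilon>0$, set

$$L=-\lfloor\Delta_Y+cG\rfloor,\qquad B=\{\Delta_Y+cG\}+\varepsilon E.$$

The negative part of $\lfloor\Delta_Y+cG\rfloor$ is exceptional. Its positive part is nonzero and reduced, and lies over $o$. Hence $H^0(Y,L)=R_+$.

The class $P=-(K_Y+\Delta_Y)-cG-\varepsilon E$ is $\varphi$-ample. The bundle $q(K_Y+\Delta_Y)$ is generated by $\omega$, which has degree $qr$. The bundle $\mathcal O_Y(-G)$ is generated by sections of degree $h$. So for small $\varepsilon$,

$$\deg_yP=-r+ch-\varepsilon\deg_yE<1$$

at every fixed point $y$. $\square$

**Lemma 5.3.** *An adjoint module of level $a$ and dimension $\le0$ is killed by $R_+$ and vanishes in degrees greater than $a$.*

*Proof.* Here $\varphi(Y)=\{o\}$. So $R_+$ acts as zero, and $Y$ is projective.

By the Białynicki-Birula decomposition [BB], there is a fixed point $y$ whose cotangent space has only degrees $w_i\le0$. Indeed, take the limit of a general point as $t\to\infty$. Choose homogeneous coordinates at $y$ with $B=\sum b_i\{z_i=0\}$ locally. By (5.1),

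$$\deg_y(K_Y+B)=\sum(1-b_i)w_i\le0.$$

Hence $\deg_yL\le\deg_yP<a+1$.

A nonzero section of degree $m$ has a nonzero leading term in some $\mathfrak m_y^jL/\mathfrak m_y^{j+1}L$. All degrees in this space are at most $\deg_yL$. Thus $m\le a$. $\square$

**Lemma 5.4.** *Let $W$ be adjoint of level $a$ and dimension $\le k$. Let $f\in R_d$, with $d\ge1$ and $fW\ne0$. Then $W/fW$ has a finite filtration by graded submodules whose successive quotients are adjoint of level $a+d$ and dimension $\le k-1$.*

*Proof.* Take data $(Y,\varphi,L,B)$ for $W$. Since $fW\ne0$, we have $\varphi^*f\ne0$. Let $D=\operatorname{div}(\varphi^*f)$.

*Step 1: we may assume that $B+D$ has snc support.* Let $\mu:Y'\to Y$ be an equivariant log resolution of $B+D$, with $E$ as in (F4). Write $K_{Y'}+B'=\mu^*(K_Y+B)$. Since $(Y,B)$ is klt, $-\lfloor B'\rfloor$ is effective and exceptional. So $L'=\mu^*L-\lfloor B'\rfloor$ has the same graded module of sections as $L$. Moreover,

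$$L'-K_{Y'}-(\{B'\}+\varepsilon E)=\mu^*P-\varepsilon E.$$

For small rational $\varepsilon>0$, this class is ample over $X$ and has degree less than $a+1$ at all fixed points. Replace the data by $(Y',\varphi\mu,L',\{B'\}+\varepsilon E)$.

*Step 2: tie-breaking.* The conditions on $P$ are open. So we may increase the coefficients in $B$ of the components of $D$ by small general rational numbers. After this, for each $s\in(0,1]$, at most one component of $D$ has an integer coefficient in $B+sD$.

*Step 3: the filtration.* For rational $s\in[0,1]$, put

$$L_s=L-\lfloor B+sD\rfloor,\qquad B_s=\{B+sD\}.$$

Then $L_s-K_Y-B_s=P-sD$. The bundle $\mathcal O_Y(-D)$ is freely generated by $\varphi^*f$, which has degree $d$. So $P-sD$ is $\varphi$-ample, and

$$\deg_y(P-sD)=\deg_yP+sd<a+d+1.$$

By (F5), $H^1(Y,L_s)=0$.

The modules $H^0(Y,L_s)$ decrease from $H^0(Y,L)=W$ to $H^0(Y,L-D)=fW$. The bundle $L_s$ changes at finitely many rational values of $s$. Just before such a value it equals $L_s+F$, where $F$ is a single component of $D$ that does not occur in $B_s$. The vanishing of $H^1$ gives

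$$H^0(Y,L_s+F)/H^0(Y,L_s)\cong H^0\big(F,(L_s+F)|_F\big).$$

The variety $F$ is smooth, irreducible and invariant. The divisor $B_s|_F$ has snc support and coefficients in $[0,1)$. The adjunction isomorphism is canonical, hence equivariant, and it gives

$$(L_s+F)|_F-K_F-B_s|_F=(P-sD)|_F.$$

So the quotient is adjoint of level $a+d$. Finally, $f$ vanishes on $\varphi(F)$ but not on the irreducible set $\varphi(Y)$. Hence $\dim\varphi(F)\le k-1$. $\square$

Write $H_W(t)=\sum_m(\dim W_m)t^m$ for the Hilbert series.

**Corollary 5.5.** *Let $W$ be adjoint of level $a$ and dimension $\le k$. Then $W$ is generated in degrees at most $a+kM$. Its Hilbert series is a finite sum*

$$H_W(t)=\sum_j\frac{t^{m_j}}{\prod_{i=1}^{k_j}(1-t^{d_{ji}})},\tag{5.3}$$

*where $0\le k_j\le k$, $\ 1\le d_{ji}\le M$, and $m_j\le a+\sum_id_{ji}$.*

*Proof.* We use induction on $k$. The zero module is trivial, and if $\varphi(Y)=\{o\}$ we apply Lemma 5.3.

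Otherwise, by the definition of $M$, some $f\in R_d$ with $1\le d\le M$ has $\varphi^*f\ne0$. It is a nonzerodivisor on $W$, so $H_W=H_{W/fW}/(1-t^d)$. Applying the induction hypothesis to the quotients in Lemma 5.4 gives (5.3). It also shows that $W/fW$ is generated in degrees at most $a+d+(k-1)M$. The graded Nakayama lemma finishes the proof. $\square$

## 6. A nonvanishing theorem

**Lemma 6.1.** *For every finitely generated graded $R$-module $W$, the poles of $H_W$ in $\mathbb C^*$ are roots of unity of order at most $N$.*

*Proof.* Suppose $\zeta\in\mathbb C^*$ is not such a root of unity. Then $\zeta$ fixes no point of $X\setminus\{o\}$.

We use induction on $\dim W$. Modules of finite length have Laurent polynomials as Hilbert series. By a graded prime filtration, it therefore suffices to treat $W=R/\mathfrak p$ for a homogeneous prime $\mathfrak p\ne R_+$.

Choose $p\in V(\mathfrak p)\setminus\{o\}$. Since $\zeta\cdot p\ne p$, some homogeneous $f$ has $f(p)\ne0$ and $\zeta^{\deg f}\ne1$. Then

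$$H_{R/\mathfrak p}=\frac{H_{R/(\mathfrak p+(f))}}{1-t^{\deg f}},$$

which is regular at $\zeta$ by induction. $\square$

Put

$$\kappa=\frac{2n}{\pi}\,N\log\frac{4\pi eM}{N}.$$

**Proposition 6.2.** *A nonzero adjoint module $W$ of level $a$ has a nonzero homogeneous element of degree at most $a+\kappa$.*

*Proof.* Write $H_W$ as in (5.3), with all $k_j\le n$. The lowest degree of $W$ is $\min_jm_j$. Put $\gamma=\min_jm_j-a$. We must show $\gamma\le\kappa$, so we may assume $\gamma>0$. Define

$$F(s)=e^{(a+\gamma/2)s}H_W(e^{-s}),\qquad Q(\sigma)=\sum_j\prod_{i=1}^{k_j}\frac1{1-e^{-d_{ji}\sigma}}\quad(\sigma>0).$$

By Lemma 6.1 and (5.3), the function $s^nF(s)$ is holomorphic on $|s|<2\pi/N$.

*An upper bound on both sides of the imaginary axis.* Let $\sigma=|\operatorname{Re}s|>0$. We claim that

$$|F(s)|\le e^{-\gamma\sigma/2}Q(\sigma).\tag{6.1}$$

If $\operatorname{Re}s>0$, this follows term by term from $m_j\ge a+\gamma$ and $|1-e^{-ds}|\ge1-e^{-d\sigma}$. If $\operatorname{Re}s<0$, it follows from $m_j\le a+\sum_id_{ji}$ and $|1-e^{-ds}|\ge e^{d\sigma}(1-e^{-d\sigma})$.

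*A lower bound at one point.* At $s=1/M$ all terms of $F$ are positive, and $m_j\le a+nM$. Hence

$$F(1/M)\ge e^{-n}Q(1/M).\tag{6.2}$$

*The maximum principle.* Since $M\ge N$, we can choose $\rho$ with $1/M<\rho<2\pi/N$. The function $Q$ is nonincreasing. The function $\sigma^nQ(\sigma)$ is nondecreasing, because $\sigma/(1-e^{-d\sigma})$ is increasing and $k_j\le n$. Thus

$$\sigma^nQ(\sigma)\le\rho^nQ(\rho)\le\rho^nQ(1/M)\qquad(0<\sigma\le\rho).\tag{6.3}$$

Let $\lambda=\gamma\rho/4$ and

$$\Phi(s)=\big(1+s^2/\rho^2\big)^{n+\lambda}\,s^nF(s),$$

with the principal branch of the power. Then $\Phi$ is holomorphic on $|s|<\rho$ and continuous on $|s|\le\rho$. It vanishes at $\pm i\rho$.

At any other point of the circle $|s|=\rho$, we have $|1+s^2/\rho^2|=2\sigma/\rho=:y$, and $\gamma\sigma/2=\lambda y$. By (6.1), (6.3) and the inequality $ye^{-y}\le e^{-1}$,

$$|\Phi(s)|\le2^n\sigma^nQ(\sigma)\,(ye^{-y})^{\lambda}\le(2\rho)^ne^{-\lambda}Q(1/M).$$

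On the other hand, (6.2) gives $\Phi(1/M)\ge(eM)^{-n}Q(1/M)$.

Apply the maximum principle and cancel $Q(1/M)>0$. We get $e^\lambda\le(2e\rho M)^n$, that is,

$$\gamma\le\frac{4n}{\rho}\log(2e\rho M).$$

Letting $\rho\to2\pi/N$ gives $\gamma\le\kappa$. $\square$

## 7. Proof of Theorem C(1)

**Proposition 7.1.** *We have $M\le2^{n-1}\kappa$.*

*Proof.* Suppose not. Then there is a point $p\ne o$ at which every homogeneous function of degree between $1$ and $2^{n-1}\kappa$ vanishes. Let $\mathfrak m_p\subset R$ be its maximal ideal.

For $j=0,\dots,n$ we construct homogeneous ideals $J_j\subset I_j\subset R_+$ such that:

* $J_j\subset\mathfrak m_p$ and $I_j\not\subset\mathfrak m_p$;
* $W_j=I_j/J_j$ is adjoint of dimension $\le n-j$ and of some level $a_j\le(2^j-1)\kappa$.

Note that for any such pair, an element $g\in I_j\setminus\mathfrak m_p$ does not kill $W_j$, since $g^2\notin J_j$. By (5.2), $g$ is then a nonzerodivisor on $W_j$.

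By Lemma 5.2, we can start with $I_0=R_+$, $J_0=0$ and $a_0=0$.

Suppose $I_j$ and $J_j$ are constructed and $j<n$. Proposition 6.2 gives a homogeneous $f\in I_j\setminus J_j$ with

$$1\le\deg f\le a_j+\kappa\le2^j\kappa.$$

By the choice of $p$, we have $f(p)=0$. With $g$ as above, $f\bar g=g\bar f\ne0$ in $W_j$. So $fW_j\ne0$.

Lemma 5.4 now gives a finite descending chain of homogeneous ideals from $I_j$ to $J_j+fI_j$. Its successive quotients are adjoint of dimension $\le n-j-1$ and of level

$$a_{j+1}=a_j+\deg f\le(2^{j+1}-1)\kappa.$$

The first ideal of the chain is not contained in $\mathfrak m_p$, and the last one is. Take $I_{j+1}\supset J_{j+1}$ to be consecutive terms at which this changes. This completes the construction.

By Lemma 5.3, $R_+$ kills $W_n$. But an element $g\in I_n\setminus\mathfrak m_p$ lies in $R_+$ and does not kill $W_n$. This is a contradiction. $\square$

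Put $y=4\pi eM/N$ and $b=4en2^n$. Proposition 7.1 says that $y\le b\log y$. By concavity of the logarithm,

$$\log y\le\log(2b)-1+\frac y{2b}\le\log b+\frac y{2b}.$$

Hence $y\le2b\log b$. Since $\log b\le3n$ for $n\ge2$, we obtain

$$M\le\frac6\pi\,n^22^nN\le n^22^{n+1}N.$$

By Lemma 5.2 and Corollary 5.5, the ideal $R_+$ is generated in degrees at most $nM\le n^32^{n+1}N$. Homogeneous generators of $R_+$ generate $R$ as an algebra. Together with Proposition 4.1, this proves Theorem C. $\square$

## 8. Proof of Theorem A

We return to an arbitrary klt singularity. Let $v_*$ be the minimizer with $A(v_*)=n$, so that $\operatorname{vol}(v_*)=\Theta$. Put $\beta=C_n/\Theta$, and use the notation of (F3).

**Step 1: $\operatorname{gr}_{v_*}\mathcal O$ is generated in degrees at most $\beta$.**

Let $\mathfrak m_0$ be the ideal of the vertex of $X_0$, and let $\chi\in\Lambda$ be a weight of $\mathfrak m_0/\mathfrak m_0^2$. An integral Reeb vector $\eta$ makes $(X_0,\Delta_0)$ a graded klt cone with the same $\Theta$. Theorem C gives

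$$\eta(\chi)\le n^32^{n+1}\,\frac{A_{X_0,\Delta_0}(\mathrm{wt}_\eta)}{\Theta}.$$

Both sides are linear in $\eta$. So the inequality holds for all rational Reeb vectors, and by continuity for $\eta=\xi$. For $\eta=\xi$ it reads $\chi\le\beta$.

**Step 2: $v_*\le\beta\operatorname{ord}$.**

Lift the generators from Step 1 to elements of $\mathfrak m$. Let $0\ne f\in\mathfrak m$, and put $\lambda=v_*(f)$ and $k=\lceil\lambda/\beta\rceil$.

A monomial in the generators of degree $\mu\ge\lambda$ has at least $k$ factors. Hence

$$\mathfrak a_\mu(v_*)\subset\mathfrak m^k+\mathfrak a_{>\mu}(v_*)\qquad\text{for all }\mu\ge\lambda.$$

The value semigroup is finitely generated, so it has only finitely many elements in any bounded interval. Iterating gives $f\in\mathfrak m^k+\mathfrak a_\mu(v_*)$ for every $\mu$. Since $s(v_*)<\infty$, we have $\mathfrak a_\mu(v_*)\subset\mathfrak m^k$ for large $\mu$. Thus $\operatorname{ord}(f)\ge k\ge v_*(f)/\beta$.

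**Step 3: conclusion.**

Theorem B(1), applied to $v_*$, gives $\operatorname{lct}(f)\ge1/v_*(f)$. Hence for every $v\in\mathrm{Val}^*$,

$$\frac{v(f)}{A(v)}\le\frac1{\operatorname{lct}(f)}\le v_*(f)\le\frac{C_n}\Theta\operatorname{ord}(f).$$

By Step 2, $\mathfrak a_{k\beta}(v_*)\subset\mathfrak m^k$ for all $k$. Therefore

$$\operatorname{mult}(\mathfrak m)\le\beta^n\operatorname{vol}(v_*)=C_n^n\,\Theta^{1-n}.$$

Finally, klt singularities are Cohen–Macaulay [KM, Theorem 5.22]. So Abhyankar's inequality [Ab] gives $\dim\mathfrak m/\mathfrak m^2\le\operatorname{mult}(\mathfrak m)+n-1$. $\square$

## 9. Sharpness and remarks

The values of $\Theta$ below follow from the finite degree formula [XZ1, Theorem 1.3].

**Theorems A and C.** Let $X=\mathbb C^n/\mu_k$, with $\mu_k$ acting by scalars, so that $\Theta=1/k$. The function $f=z_1^k$ has $\operatorname{ord}(f)=1$ and $\operatorname{lct}(f)=1/k$. So any constant in (I) satisfies $c_1\ge1/\Theta$. Also

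$$\operatorname{mult}(\mathfrak m)=\Theta^{1-n},\qquad\dim\mathfrak m/\mathfrak m^2=\binom{k+n-1}{n-1}\ge\frac{\Theta^{1-n}}{(n-1)!}.$$

Thus no exponent of $\Theta$ in Theorem A can be improved. With the grading by polynomial degree, $N=k$ and the generators have degree $k$. So the linear dependence on $N$ in Theorem C(1) is also optimal.

The klt hypothesis in Theorem C(1) cannot be dropped. The normal surface $z_1^{2k-1}+z_2^{2k}+z_3^{2k+1}=0$, with its primitive grading, has $N=2k+1$, while its generators have degree about $N^2$.

**Theorem B.** Consider monomial valuations on $\mathbb C^n$.

* The weights $\big(\alpha,\frac{1-\alpha}{n-1},\dots,\frac{1-\alpha}{n-1}\big)$ and $f=z_1$ give equality in (1) for every $0<\alpha\le1/n$.
* The weights $(\varepsilon,1,\dots,1)$ with $0<\varepsilon\le1$ give equality in (3).
* The same weights give $\widehat{\operatorname{vol}}(v)\,v(\mathfrak m)/A(v)=(n-1+\varepsilon)^{n-1}$. So the constant in (2) is exactly the best one at a smooth point.

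For $n\ge3$, restricting the last valuations to $\mathbb C\times(\mathbb C^{n-1}/\mu_k)$ shows that the constant in (2) is also exactly the best one there, with $\Theta=1/k$.

For an arbitrary singularity, testing (P) on the minimizer shows that any valid constant is at most $n^n\Theta/\operatorname{lct}(\mathfrak m)$. This is less than $en$ times the constant in (2).

**The dimensional constant.** For $\mathbb C^n/G$, Noether's bound and Skoda's inequality give (I) with $c_1=|G|=1/\Theta$. It is natural to ask whether $C_n$ can always be replaced by $1$. The method here does not show this.

**Li's semicontinuity hypothesis.** Li combined (P) with the conjecture that $\widehat{\operatorname{vol}}$ is lower semicontinuous on the valuation space [Li, Hypothesis C]. That conjecture fails on $\mathbb C^3$.

Let $v_k$ be the monomial valuation with weights $(1,2,2)$ in the coordinates $(z_1,z_2-kz_1,z_3)$. For a nonzero polynomial $g(z_1,z_2)$, we have $v_k(g)=\operatorname{ord}(g)$ unless $z_2-kz_1$ divides the lowest-order form of $g$. This happens for only finitely many $k$. Expanding in powers of $z_3$, we see that $v_k$ converges pointwise to the monomial valuation $v$ with weights $(1,1,2)$. But

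$$\widehat{\operatorname{vol}}(v_k)=\frac{125}4<32=\widehat{\operatorname{vol}}(v).$$
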